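\documentclass[a4paper,twoside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\def\Q{{\mathbb Q}}
\def\Qb{\overline{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\Gm{{\mathbb G}_{\rm m}}
\def\Ga{{\mathbb G}_{\rm a}}
\def\O{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cH{{\mathcal H}}
\def\cJ{{\mathcal J}}
\def\cU{{\mathcal U}}
\def\ord{{\rm ord}}
\def\Pic{{\rm Pic}}

\title{Uniform Periodicity for Hyperelliptic Continued Fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}. Let $D(t)$ be a non-square polynomial of even degree. Zannier proved that the degrees of the partial quotients of $\sqrt{D(t)}$ are eventually periodic. He asked whether the period can be bounded in terms of $\deg D$, and left open the size of the anti-period.

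We settle both points over number fields of bounded degree. The period is uniformly bounded. For squarefree $D$ the anti-period is at most a constant times the square root of the height of $D$, and this order is attained over $\Q$. If moreover the curve $u^2=D(t)$ covers no curve of smaller positive genus, then only finitely many sequences of degrees occur at all.

We also prove that, for squarefree $D$, the convergents have altogether only finitely many poles of bounded degree. Finiteness was known for the poles which occur infinitely often.

The proofs rest on a uniform Skolem--Mahler--Lech theorem for families of commutative algebraic groups, which we deduce from Vojta's height inequality, whose proof was announced in December 2026.

\section{Introduction}

\subsection{\tt Continued fractions of square roots}
Let $D(t)$ be a non-square polynomial of degree $2d$ with algebraic coefficients. Its square root is a Laurent series in $t^{-1}$, with a continued fraction $[a_0,a_1,\ldots]$ whose {\it partial quotients} $a_n$ are polynomials. We write $p_n/q_n=[a_0,\ldots,a_{n-1}]$ for the {\it convergents} and $\ord$ for the order of vanishing at $t=\infty$. For $n\ge1$,
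\begin{equation}\label{E.basic}
\ord(p_n-q_n\sqrt D)=\deg q_{n+1}=\deg q_n+\deg a_n,\qquad 1\le \deg a_n\le d .
\end{equation}
So the degrees of the $a_n$ measure the quality of the best rational approximations to $\sqrt D$.

By the work of Abel and Chebyshev, the $a_n$ are eventually periodic exactly when $D$ is {\it Pellian}, that is, when $p^2-Dq^2=1$ has a polynomial solution with $q\neq0$. For squarefree $D$ this means that the difference $\delta$ of the two points at infinity of $u^2=D(t)$ is a torsion point of the Jacobian. We refer to \cite{Z} for these facts.

\subsection{\tt Zannier's theorem}
Most $D$ are not Pellian. Nevertheless the sequence $(\deg a_n)$ is always eventually periodic \cite[Thm.~1.1]{Z}. By its {\it period} we mean the least eventual period, and by its {\it anti-period} the least index $n\ge 1$ from which it is periodic.

The proof in \cite{Z} is $p$-adic. It gives no bound for the anti-period, and its bound for the period depends on $D$. In \cite[\S4.2.1]{Z} Zannier raises both problems, and asks whether the period is bounded in terms of $d$. The degree of the ground field must be bounded too, since already for $d=2$ the point $\delta$ can have arbitrarily large finite order over $\Qb$. For $d=2$ and squarefree $D$ the answer then follows from Merel's theorem \cite{Me}. For larger $d$ and squarefree $D$, the uniform Mordell--Lang theorem \cite{GGK} bounds the number of progressions and isolated indices which describe the sequence, but not their size.

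In December 2026 OpenAI announced a proof of Vojta's conjecture \cite{OAI}; we state it below as Theorem~\ref{T.vojta}. It has been used to decide the Skolem problem for linear recurrences (see \cite{Kr}, which also describes concurrent proofs by Alp\"oge and collaborators and by Goel, and see \cite{JH}). {\it All the theorems of the next subsection, except Theorem~\ref{T.sharp}, depend on this result.} It is very recent and is so far a preprint. A reader who prefers may take our theorems as consequences of Vojta's conjecture; nothing else is assumed.

\subsection{\tt Results of this paper}
Let $h(D)$ be the absolute logarithmic projective height of the coefficients of $D$.

\begin{thm}\label{T.period}
Given $d,e\geq 1$, there are constants $M,C$ with the following property. Let $D$ be a non-square polynomial of degree $2d$ over a number field of degree at most $e$. Then the period of $(\deg a_n)$ is at most $M$, and the anti-period is at most

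{\rm (a)} $C\sqrt{1+h(D)}$, if $D$ is squarefree;

{\rm (b)} $C(1+h(D))$, if $D$ has no root of multiplicity greater than $2$;

{\rm (c)} $\exp(C(1+h(D)))$, in all cases.
\end{thm}

Outside a geometrically described class, the height disappears from the bound. Call a squarefree $D$, with $d\ge2$, {\it primitive} if the curve $u^2=D(t)$ has no non-constant map over $\Qb$ to a curve of smaller positive genus. This holds for instance if $d=2$, or if the Jacobian is simple.

\begin{thm}\label{T.finite}
As $D$ runs through the primitive polynomials of degree $2d$ over all number fields of degree at most $e$, only finitely many sequences $(\deg a_n)_{n\ge0}$ occur.
\end{thm}

One might expect the same for all squarefree $D$. This is false, and in fact (a) is best possible.

\begin{thm}\label{T.sharp}
There are $c>0$ and squarefree polynomials $D\in\Q[t]$ of degree $14$ whose anti-periods are arbitrarily large and at least $c\sqrt{1+h(D)}$.
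\end{thm}

\noindent{\tt Heights}. For squarefree non-Pellian $D$ the heights of the convergents grow quadratically \cite{BC}, as a consequence of the positivity of the canonical height $\hat h(\delta)$ (see \cite[\S2.1.1]{Z}). Behind Theorem~\ref{T.finite} lies a determination of the size of this height. We take $\hat h$ with respect to twice the theta divisor, and let $h_0(D)$ be the infimum of $h(D(at+b))$ over algebraic $a\ne0$ and $b$.

\begin{thm}\label{T.height}
Given $d,e$, there are $c,C>0$ such that every primitive non-Pellian $D$ of degree $2d$, over a number field of degree at most $e$, satisfies
$$c\,(1+h_0(D))\le \hat h(\delta)\le C\,(1+h_0(D)).$$
\end{thm}

\noindent{\tt Convergents and their poles}. The second main result of \cite{Z} (Thm.~1.7) is that only finitely many numbers of bounded degree are zeros of {\it infinitely many} $q_n$. For squarefree $D$ the words in italics can be dropped.

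\begin{thm}\label{T.poles}
Let $D\in\Qb[t]$ be squarefree and let $e\geq1$. Only finitely many algebraic numbers of degree at most $e$ are zeros of some $q_n$, $n\geq 1$.
\end{thm}

For example, if $D\in\Q[t]$, all the convergents together have only finitely many rational poles.

We do not compute the constants in these theorems. Nor do we solve the other problem raised in \cite[Remark 1.2]{Z}, that of periodicity for algebraic functions of degree greater than $2$.

\subsection{\tt Methods and organization of the paper}
As in \cite{Z}, the degrees are governed by the multiples of $\delta$ which lie on the theta divisor of a generalized Jacobian. In \S\ref{S.jac} we set this up in families. In \S\ref{S.SML} we prove a uniform version of the Skolem--Mahler--Lech theorem for algebraic groups of \cite[\S3]{Z}. The theorems above are deduced in \S\ref{S.proof}.

Vojta's inequality is used twice. The first use bounds the height of a sporadic multiple from above, by the height of the parameter. For curves, height uniformity of this kind was derived from Vojta's conjecture by Ih \cite{Ih}. Here we must also treat groups with a vector part, which we do by a jet argument in the manner of Bloch and Ochiai \cite{Oc}.

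The second use bounds the height of $\delta$ from below, by means of high fibre powers. This device goes back to \cite{CHM} and \cite{AV}, and is related to \cite{AVA}. It gives a form of the Lang--Silverman and torsion conjectures (compare \cite{HS} for elliptic curves and \cite{LY} for function fields). That is a natural application of \cite{OAI}, and we claim no priority for it.

The two bounds involve different heights, since the lower one sees only the part of the Jacobian generated by $\delta$. This discrepancy is real and produces Theorem~\ref{T.sharp}. For primitive $D$ we remove it with Pirola's rigidity argument for hyperelliptic curves \cite{Pi}. For Theorem~\ref{T.poles}, the upper bound forces a pole of bounded degree to have height $\gg n^2$, whereas Liouville's inequality allows only $O(n)$.

\section{Convergents and generalized Jacobians in families}\label{S.jac}

\subsection{\tt Gaps and the theta divisor}\label{SS.theta}
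Varieties are quasi-projective over $\Qb$. Multiplying $D$ by a constant, or making an affine change of $t$, does not alter the $\deg a_n$. Let $S_d$ be the variety of monic non-square polynomials of degree $2d$.

For $D\in S_d$ let $H_D$ be the double cover $u^2=D(t)$ of $\P_1$. It is an integral projective curve of arithmetic genus $d-1$, singular above the multiple roots of $D$. It has two smooth points $\infty_\pm$ at infinity, labelled so that $u=\sqrt D=t^d+\cdots$ at $\infty_+$. These curves form a flat family over $S_d$. Hence their generalized Jacobians $\Pic^0(H_D)$ form a smooth separated commutative group scheme $\cJ\to S_d$ with connected fibres, carrying a universal line bundle \cite[Chs.~8, 9]{BLR}. The fibre is an abelian variety if $D$ is squarefree, and is semiabelian if $D$ has at most double roots.

We have the section $\delta=(\infty_-)-(\infty_+)$ of $\cJ$. By semicontinuity, the set
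$$\Theta=\{L\in\cJ:\ H^0\big(L((d-1)\infty_--\infty_+)\big)\neq0\}$$
is closed. Call an integer $k\ge0$ a {\it gap} of $D$ if it is not the degree of any $q_n$, $n\ge1$.

\begin{lem}\label{L.gap}
For $k\ge0$ the following are equivalent:

{\rm (i)} $k$ is a gap;

{\rm (ii)} there are polynomials $p$ and $q\ne0$ with $\deg q\le k-1$ and $\ord(p-q\sqrt D)\ge k+1$;

{\rm (iii)} $k\delta\in\Theta$.

\noindent If $k=\deg q_n$, the pairs $(p,q)$ with $\deg q\le k$ and $\ord(p-q\sqrt D)\ge k+1$ are the constant multiples of $(p_n,q_n)$.
\end{lem}

\begin{proof}
For a pair as in the last assertion, the polynomial
$$pq_n-qp_n=q_n(p-q\sqrt D)-q(p_n-q_n\sqrt D)$$
vanishes at infinity, so it is zero. Since $p_n,q_n$ are coprime, the assertion follows. It shows that (ii) implies (i). Conversely, if $\deg q_n<k<\deg q_{n+1}$, then $(p_n,q_n)$ satisfies (ii), by \eqref{E.basic}.

Condition (iii) asks for a non-zero function $p-qu$, with $p,q$ polynomials, having a zero of order $\ge k+1$ at $\infty_+$ and a pole of order $\le k+d-1$ at $\infty_-$. If such a function vanishes at $\infty_+$, then $q\ne0$ and its pole at $\infty_-$ has order $\deg q+d$. So (iii) is equivalent to (ii).
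\end{proof}

\subsection{\tt Heights and generic sequences}
On each variety we fix a projective embedding, denote by $h$ the resulting height, and put $h^+=1+h$. We use Northcott's theorem and the following standard facts (see \cite{BG}, \cite{CS}, \cite{Si1}, \cite{Si2}).

\smallskip
(H1) For a morphism $\phi$ we have $h^+(\phi(s))\ll h^+(s)$. If $\phi$ is generically finite, the reverse inequality holds on a dense open set. Any height attached to a line bundle on a compactification is $O(h^+)$.

(H2) For points $s$ of bounded degree, the logarithmic root discriminant ${\rm d}(s)$ of the field of definition is $O(h^+(s))$.

(H3) If $\pi:X\to T$ is projective then, after shrinking $T$, a line bundle on $X$ has a height which is well defined up to $O(h^+(\pi(x)))$. It is functorial for $T$-morphisms, with the same error.

(H4) On an abelian scheme $\pi:\cA\to T$, let $\hat h$ be the fibrewise canonical height of a symmetric relatively ample bundle. Then $\hat h(x)\ll h^+(x)\ll \hat h(x)+h^+(\pi(x))$.
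\smallskip

A sequence $(s_i)$ in an irreducible variety $T$ is {\it generic} if each proper closed subset contains only finitely many terms. Every sequence has a subsequence which is generic in some irreducible subvariety, possibly a point: take a minimal closed set containing infinitely many terms.

To {\it refine} $(T,(s_i))$ means to pass to a subsequence, to shrink $T$, or to replace $T$ by an irreducible finite cover and lift the $s_i$. This preserves genericity, boundedness of degree, and the order of magnitude of $h^+(s_i)$. By refining, any construction made over the algebraic closure of the function field of $T$ can be made over $T$. Estimates along a sequence are meant for large $i$, with constants independent of $i$.

\section{A uniform Skolem--Mahler--Lech theorem for algebraic groups}\label{S.SML}

Throughout this section $G\to S$ is a smooth separated commutative group scheme of finite type with connected fibres, over a variety $S$. Further, $\sigma$ is a section and $V\subset G$ is a closed subset.

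\begin{thm}\label{T.SML}
Given $e$, there are a positive integer $M$ and a constant $C$ such that, for every $s\in S(\Qb)$ of degree at most $e$ and every integer $n$,
$$n\sigma(s)\in V\ \hbox{ and }\ |n|>B(s)\qquad\Longrightarrow\qquad (n+M\Z)\,\sigma(s)\subset V .$$
Here $B(s)=C\sqrt{h^+(s)}$ if $G$ is an abelian scheme, $B(s)=Ch^+(s)$ if its fibres are semiabelian, and $B(s)=\exp(Ch^+(s))$ in general.
\end{thm}

The input is Conjecture 2.3 of \cite{Vo}, announced as a theorem in \cite[Thm.~A]{OAI}. According to \cite[App.~A]{Kr}, a form of it has also been formalized in Lean by Alp\"oge and collaborators.

\begin{thm}[Vojta's inequality]\label{T.vojta}
Let $X$ be a smooth projective variety over a number field $\kappa$, let $E$ be a simple normal crossings divisor on $X$ (possibly empty), and let $A$ be an ample divisor. Let $e\ge1$ and $\epsilon>0$. There is a proper closed subset $X'\supset E$ such that all $x\in X(\Qb)\setminus X'$ with $[\kappa(x):\kappa]\le e$ satisfy
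$$h_{K_X+E}(x)\le N^{(1)}(E,x)+{\rm d}(x)+\epsilon h_A(x)+O(1).$$
Here $N^{(1)}(E,x)=[\kappa(x):\Q]^{-1}\sum\log N\mathfrak p$, summed over the primes of $\kappa(x)$ at which $x$ meets $E$ on a fixed model.
\end{thm}

\subsection{\tt A lower bound for the canonical height}
Let $Y$ be a component of the fine moduli space of principally polarized abelian varieties of a given dimension with level $3$ structure, and let $\cU\to Y$ be the universal family.

\begin{prop}\label{P.small}
Let $\cA\to T$ be an abelian scheme, $\tau$ a non-torsion section, and $(s_i)$ a generic sequence of bounded degree in $T$. After refining, there is a surjective homomorphism $\psi:\cA\to\cB$ onto a non-zero principally polarized abelian scheme with level $3$ structure, such that
$$\hat h(\tau(s_i))\gg h^+(\mu(s_i)),$$
where $\mu:T\to\cU$ is the map $s\mapsto(\cB_s,\psi\tau(s))$. In particular $\hat h(\tau(s_i))\gg1$.
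\end{prop}

\begin{proof}
The geometric generic fibre of $\cA$ has a simple quotient in which $\tau$ is not torsion, and this quotient is isogenous to a principally polarized variety. After refining, this gives $\psi$. The multiples of $\psi\tau$ are Zariski-dense in the generic fibre of $\cB$, and $\hat h(\psi x)\ll\hat h(x)$.

We may now replace $T$ by a smooth dense open subset of the closure of $\mu(T)$, the $s_i$ by the $\mu(s_i)$, and $\cA$ by $\cB$. Thus $T\subset\cU$, the section $\tau$ is the tautological one, and we must prove $\hat h(\tau(s_i))\gg h^+(s_i)$. This is clear if $T$ is a point. Otherwise $h(s_i)\to\infty$, by Northcott's theorem.

Let $\lambda$ be the line bundle of invariant relative differentials of top degree. A power $\lambda^w$ extends to an ample bundle on the Satake compactification of $Y$, and the $L^2$-metric of $\lambda^w$ has logarithmic singularities along the boundary \cite[Ch.~V, \S\S2, 4]{FC}. Choose a smooth projective $\overline T\supset T$ on which the map to this compactification is a morphism. Let $\Lambda$ be the pull-back of the ample bundle, with a height $h_\Lambda\geq0$. By (H4) for $\cU\to Y$,
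\begin{equation}\label{E.C1}
h^+(s)\le C_1\big(h_\Lambda(s)+\hat h(\tau(s))+1\big)\qquad (s\in T).
\end{equation}

Let $l\ge1$ and $k=lw$. Let $X$ be a smooth projective compactification of the fibre power $\cB^k$, with a morphism $\pi:X\to\overline T$. On $\cB^k$ the canonical bundle is $\pi^*(K_{\overline T}+l\Lambda)$. So a local generator of $K_{\overline T}+l\Lambda$, near a point of $\overline T$, gives a holomorphic form of top degree on the part of $\cB^k$ above a neighbourhood of that point. This form is square-integrable, by Fubini's theorem, because powers of $\log|f|$ are locally integrable for holomorphic $f\not\equiv0$. Hence it extends holomorphically across $X\setminus\cB^k$. Therefore $K_X-\pi^*(K_{\overline T}+l\Lambda)$ is represented by an effective divisor supported outside $\cB^k$, and
$$h_{K_X}(x)\ge h_{K_{\overline T}}(s)+l\,h_\Lambda(s)-O(1)\qquad(x\in\cB^k_s).$$

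Fix an ample $A$ on $X$. By (H1) and (H4) there is $C'$, depending on $l$, such that $h_A(x)\le C'\big(h^+(s)+\sum_j\hat h(x^{(j)})\big)$ for $x=(x^{(1)},\ldots,x^{(k)})\in\cB^k_s$. Apply Theorem~\ref{T.vojta} with $E=\emptyset$ and $\epsilon=1/C'$. By the density of the multiples of $\tau$, there are integers $m_1,\ldots,m_k$ such that the section $(m_1\tau,\ldots,m_k\tau)$ does not lie in $X'$. Its value $x_i$ at $s_i$ then avoids $X'$ for large $i$, has bounded degree, and satisfies ${\rm d}(x_i)\le {\rm d}(s_i)+O(1)$. Using (H1) and (H2), we get
$$l\,h_\Lambda(s_i)\le C_2\,h^+(s_i)+(m_1^2+\cdots+m_k^2)\,\hat h(\tau(s_i))+O(1),$$
where $C_2$ {\it does not depend on} $l$. Choose $l>2C_1C_2$. Then \eqref{E.C1} gives $h^+(s_i)\le C_3\hat h(\tau(s_i))+O(1)$. Since $h(s_i)\to\infty$, the proposition follows.
\end{proof}

\subsection{\tt An upper bound on subvarieties}
Let $Q$ be a connected commutative algebraic group over an algebraically closed field of characteristic $0$. It is an extension of an abelian variety by $L=\Gm^a\times\Ga^b$. The inclusion $L\subset\P_1^{a+b}$ gives Serre's smooth projective compactification $\overline Q$, to which translations and multiplication by $2$ extend \cite{Se2}. Let $N$ be the sum of the $b$ divisors at infinity of the additive factors. Translations preserve $N$, and $[2]^*N=N$.

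Locally over the abelian variety, $Q$ is a product with $L$. There an invariant $1$-form is a constant combination of the forms $dy_j/y_j$ and $dz_j$ on $L$, plus a form from the base. So it is a section of $\Omega^1_{\overline Q}(\log(\overline Q\setminus Q))\otimes\O(N)$.

\begin{lem}\label{L.big}
Let $Z\subset Q$ be an irreducible closed subvariety of dimension $r$ with trivial stabilizer. Let $\rho:\widetilde Z\to\overline Q$ be a resolution of its closure such that $E=\rho^{-1}(\overline Q\setminus Q)$ is a simple normal crossings divisor. Then $P=K_{\widetilde Z}+E+r\rho^*N$ is big.
\end{lem}

\begin{proof}
We may assume $r>0$. The wedge product of any $r$ invariant forms pulls back to a section of $P$. Choose a basis $\omega_1,\ldots,\omega_g$ of invariant forms such that $\Omega=\omega_1\wedge\cdots\wedge\omega_r$ is not zero on $Z$. Let $Z^\circ$ be the set of smooth points of $Z$ where $\Omega\neq0$, and let $\partial_1,\ldots,\partial_r$ be the derivations dual to $\omega_1,\ldots,\omega_r$.

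Let $F$ be the field of quotients of two sections of a same multiple $mP$. On $Z$ write $\omega_j=\sum_{i\le r}f_{ji}\omega_i$. By Cramer's rule $f_{ji}\in F$. Moreover $F$ is stable under the $\partial_i$. Indeed, if $f=\alpha/\beta$ with $\alpha,\beta$ sections of $mP$, then
$$\partial_1f=\frac{(\beta\,d\alpha-\alpha\,d\beta)\wedge\omega_2\wedge\cdots\wedge\omega_r}{\beta^2\,\Omega}$$
is a quotient of sections of $(2m+1)P$, and similarly for the other $\partial_i$.

The $\omega_j$ are closed, so they are the differentials of formal coordinates at the origin of $Q$. For $x\in Z^\circ$, the germ of $Z-x$ at the origin is a graph over the first $r$ coordinates. Its Taylor coefficients are determined by the values at $x$ of the $f_{ji}$ and their iterated derivatives. If these values agree at $x$ and $x'$, then $Z-x=Z-x'$ by irreducibility, and so $x=x'$. Thus these functions, which are regular on $Z^\circ$ and lie in $F$, separate the points of $Z^\circ$. By noetherianity finitely many of them already do so. Hence a multiple of $P$ defines a generically finite map.
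\end{proof}

\begin{prop}\label{P.upper}
Let $(s_i)$ be a sequence of bounded degree in $S$, and let $n_i$ be integers with $n_i\sigma(s_i)\in V$. After passing to a subsequence, there are an irreducible variety $T$, quasi-finite over $S$, a lift of $(s_i)$ to a generic sequence in $T$, and a smooth closed subgroup scheme $G'\subset G_T$, with the following properties. The quotient $Q=G_T/G'$ is an extension of an abelian scheme by $\Gm^a\times\Ga^b$. If $\tau$ is the image of $\sigma$ in $Q$ and $x_i=n_i\tau(s_i)$, then:

{\rm (i)} $n_i\sigma(s_i)+G'_{s_i}\subset V$;

{\rm (ii)} $(x_i)$ is generic in a closed subvariety $Z\subset Q$ whose geometric generic fibre over $T$ is irreducible and has trivial stabilizer;

{\rm (iii)} $h^+(x_i)\ll h^+(s_i)\log(2+|n_i|)$, and the logarithm may be omitted if $b=0$.
\end{prop}

\begin{proof}
We may assume that the points $n_i\sigma(s_i)$ are generic in an irreducible $Z_0\subset V$. Let $T$ be the closure of its projection to $S$. Refine, and replace $Z_0$ by a component of its pull-back containing infinitely many of the points, so that the generic fibre of $Z_0$ becomes geometrically irreducible. Let $G'$ be the stabilizer of this fibre, spread out over $T$, and put $Z=Z_0/G'$. After refining again, $Q$ has the stated structure, (i) and (ii) hold, and $\overline Q$ and $N$ are defined over $T$.

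Let $h_N$ be as in (H3). Since $N$ is preserved by doubling and by translation by $\pm\tau$, each of these operations changes $h_N$ by $O(h^+(s))$ on the fibre above $s$. Starting from the zero section and using the binary expansion of $|n_i|$, we obtain
\begin{equation}\label{E.N}
|h_N(x_i)|\ll h^+(s_i)\log(2+|n_i|).
\end{equation}

Take a projective closure $\overline T$ of $T$. Choose a smooth projective $X$, birational to $Z$, with morphisms $\pi:X\to\overline T$ and $\rho:\pi^{-1}(T)\to\overline Q$, such that $E=X\setminus\rho^{-1}(Q)$ is a simple normal crossings divisor. For large $i$ we regard $x_i$ as a point of $X$. Let $\widetilde N$ be the closure of $\rho^*N$ in $X$, let $r=\dim Z-\dim T$, and fix an ample $A$ on $X$.

By Lemma~\ref{L.big}, for some $m\geq1$ the divisor $m(K_X+E+r\widetilde N)-A$ has a non-zero section on the generic fibre of $\pi$. It therefore has a non-zero section on $X$ after adding the pull-back of a sufficiently ample divisor on $\overline T$. Since $(x_i)$ is generic,
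\begin{equation}\label{E.big}
h_A(x_i)\le m\,h_{K_X+E}(x_i)+mr\,h_N(x_i)+O(h^+(s_i)).
\end{equation}

Now spread out $T$, the group scheme $Q$, its section $\tau$ and the map $\rho$ over the integers of a number field, inverting finitely many primes. At any other prime where $s_i$ does not meet $\overline T\setminus T$, the point $\tau(s_i)$ is integral on $Q$. So is its multiple $x_i$, which therefore does not meet $E$. Hence $N^{(1)}(E,x_i)\ll h^+(s_i)$. Also $x_i$ has bounded degree, and ${\rm d}(x_i)\ll h^+(s_i)$ by (H2). Theorem~\ref{T.vojta} with $\epsilon=1/(2m)$ gives
$$m\,h_{K_X+E}(x_i)\le \tfrac12h_A(x_i)+O(h^+(s_i)).$$
Together with \eqref{E.N} and \eqref{E.big} this proves (iii). If $b=0$, then $N=0$ and \eqref{E.N} is not needed.
\end{proof}

\subsection{\tt Proof of Theorem \ref{T.SML}}\label{SS.proofSML}
Suppose that for each $i$ the assertion fails with $M=i!$ and $C=i$, at a point $s_i$ and an integer $n_i$. Apply Proposition~\ref{P.upper}. Put $\ell_i=1$ if $b=0$, and $\ell_i=\log(2+|n_i|)$ otherwise.

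If the section $\tau$ has finite order $m$, then (i) gives $(n_i+m\Z)\sigma(s_i)\subset V$. This is a contradiction once $i\ge m$. So $\tau$ has infinite order, and there are three cases.

\smallskip
{\bf Case 1}. {\it The image $\tau'$ of $\tau$ in the abelian quotient of $Q$ is not torsion.} By (H1), (H4) and (iii),
\begin{equation}\label{E.case1}
n_i^2\,\hat h(\tau'(s_i))\ll h^+(x_i)\ll \ell_i\,h^+(s_i).
\end{equation}
By Proposition~\ref{P.small} we get $n_i^2\ll \ell_ih^+(s_i)$.

\smallskip
In the remaining cases $m\tau=(y,z)$ is a section of $\Gm^a\times\Ga^b$ for some $m\geq1$. We may assume that $n_i=r+ml_i$ with $r$ fixed.

\smallskip
{\bf Case 2}. {\it Some coordinate $y_j$ of $y$ is not a constant root of unity.} Then $h(y_j(s_i))\gg1$, by Kronecker's theorem if $y_j$ is constant, and by Northcott's theorem otherwise. Now $y_j(s_i)^{l_i}$ is a coordinate of $x_i-r\tau(s_i)$. Hence $|l_i|\ll h^+(x_i)\ll \ell_ih^+(s_i)$.

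\smallskip
{\bf Case 3}. {\it The section $y$ is torsion.} Enlarging $m$, we may assume $y=1$, and then $z\ne0$. The generic fibre of $Z$ lies in the line $r\tau+\Ga z$. It is irreducible with trivial stabilizer, so it is a single point $r\tau+fz$, where $f$ is a rational function on $T$. Hence $l_i=f(s_i)$, and $\log|l_i|\ll h^+(s_i)$.

\smallskip
If $G$ is an abelian scheme, only Case 1 occurs and $|n_i|\ll\sqrt{h^+(s_i)}$. If its fibres are semiabelian, then $b=0$, only Cases 1 and 2 occur, and $|n_i|\ll h^+(s_i)$. In general $\log|n_i|\ll h^+(s_i)$. Each of these contradicts the choice of $n_i$ for large $i$. \qed

\section{Proof of main assertions}\label{S.proof}

\subsection{\tt Proof of Theorem \ref{T.period}}\label{SS.period}
Apply Theorem~\ref{T.SML} to $\cJ$, $\delta$, $\Theta$. For (c) take $S=S_d$, and for (a) and (b) the corresponding open subsets. By Lemma~\ref{L.gap}, whether an integer $k>B=B(D)$ is a gap depends only on $k$ modulo $M$.

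The non-gaps, in increasing order, are the numbers $\deg q_n\geq n-1$, and their successive differences are the $\deg a_n$. So these differences are periodic from an index at most $B+2$. One period is the number of non-gaps in a late interval of length $M$, which is at most $M$. \qed

\subsection{\tt Proof of Theorems \ref{T.finite} and \ref{T.height}}
Let $S$ be the variety of $2d$-tuples of distinct numbers $(0,1,e_3,\ldots,e_{2d})$. For $s\in S$ let $D_s$ be the monic polynomial with these roots, and let $H_s=H_{D_s}$. Up to a scalar and an affine change of $t$, every squarefree $D$ over a field of degree $\le e$ is some $D_s$ with $s$ of degree $\le e\,(2d)!$. Each $D$ corresponds to finitely many $s$.

\begin{lem}\label{L.rigid}
Let $T$ be irreducible and quasi-finite over $S$. Let $\psi:\cJ_T\to\cB$ be a surjective homomorphism onto a non-zero principally polarized abelian scheme with level $3$ structure, and put $\mu(s)=(\cB_s,\psi\delta(s))\in\cU$. If $D_{s_0}$ is primitive for some $s_0\in T$, then $\mu$ is generically finite.
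\end{lem}

\begin{proof}
Otherwise every component of every fibre of $\mu$ has positive dimension. So there are a smooth connected curve $\Gamma$ and a non-constant map $\Gamma\to T$, passing through $s_0$, on which $\mu$ is constant. Over $\Gamma$ we have $\cB=B\times\Gamma$, and $\psi\delta$ is a constant point $\beta\in B$.

Let $\cH\to\Gamma$ be the family of the curves $H_s$, with its involution $\iota:u\mapsto-u$, and let $W$ be the section $t=u=0$. Define $f:\cH\to B$ by $f(x)=\psi((x)-(W))$. Then $f\circ\iota=-f$. Also $f$ is non-constant on each fibre, because $\psi$ is surjective.

We now use the argument of \cite{Pi}. The pull-back by $f$ of a holomorphic $2$-form on $B$ is invariant under $\iota$. But a holomorphic $2$-form on $\cH$ is, locally on $\Gamma$, the product of a $1$-form on $\Gamma$ and a relative holomorphic $1$-form, so $\iota$ changes its sign. Hence all these pull-backs vanish, and $f(\cH)$ is a curve.

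Thus $f$ factors through the normalization $H'$ of that curve. It induces maps $H_s\to H'$ of a fixed degree, and $H'$ has positive genus. Since $D_{s_0}$ is primitive, $H'$ has the same genus as the $H_s$, so these maps are unramified. Further, $2f(\infty_\mp)=\pm\beta$. It follows that the triples $(H_s,\infty_+,\infty_-)$, for $s$ in $\Gamma$, fall into finitely many isomorphism classes. Such a triple determines $t$ up to an affine change, since $1,t$ span the functions with poles bounded by $\infty_++\infty_-$. So $\Gamma$ has finite image in $S$, a contradiction.
\end{proof}

Combining this lemma with Proposition~\ref{P.small} and (H1), we obtain the following statement.

\smallskip
$(*)$ {\it Let $T$ be irreducible and quasi-finite over $S$, and let $(s_i)$ be generic in $T$, of bounded degree, with all $D_{s_i}$ primitive. If the image $\tau$ of $\delta$ in a quotient abelian scheme of $\cJ_T$ is not torsion, then $\hat h(\tau(s_i))\gg h^+(s_i)$ along a subsequence.}

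\begin{proof}[Proof of Theorem \ref{T.height}]
The upper bound follows from (H1) and (H4), applied to the monic normalizations of the polynomials $D(at+b)$. For the lower bound, note that $1+h_0(D_s)\ll h^+(s)$. If it failed, there would be a sequence $(s_i)$ of bounded degree, with $D_{s_i}$ primitive and non-Pellian, such that $\hat h(\delta(s_i))/h^+(s_i)\to0$. We may assume it generic in some $T$. The section $\delta$ is not torsion on $T$, because $\delta(s_i)$ is not. This contradicts $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T.finite}]
We claim that, for $\cJ,\delta,\Theta$ and primitive $D_s$, the conclusion of Theorem~\ref{T.SML} holds with $B(s)$ constant. If not, there are $s_i$ of bounded degree, with $D_{s_i}$ primitive, and integers $n_i$ with $|n_i|>i$, such that $n_i\delta(s_i)\in\Theta$ but $(n_i+i!\,\Z)\delta(s_i)\not\subset\Theta$. As in \S\ref{SS.proofSML}, we must be in Case 1, with $\tau'=\tau$ and $\ell_i=1$. Then \eqref{E.case1} and $(*)$ give $n_i^2h^+(s_i)\ll h^+(s_i)$, which is absurd.

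By the argument of \S\ref{SS.period}, the period and the anti-period are both bounded. Since $\deg a_n\le d$, only finitely many sequences are possible.
\end{proof}

\subsection{\tt Proof of Theorem \ref{T.poles}}
Fix a monic squarefree $D$. Let $H=H_D$, and let $J$ be its Jacobian.

\begin{lem}\label{L.liouville}
If $q_n(\theta)=0$ and $k=\deg q_n$, then $h(\theta)\ll k$. If $D$ is Pellian, then $h(\theta)\ll1$.
\end{lem}

\begin{proof}
Write $\sqrt D=\sum_{j\ge-d}c_jt^{-j}$. By Eisenstein's theorem, $|c_j|_v\le R_v^{\,j+d}$ at each place $v$ of a field of definition, where $R_v\geq1$, with equality for almost all $v$. Let $\|q_n\|_v$ be the largest absolute value of a coefficient of $q_n$. We claim that at all places
\begin{equation}\label{E.liou}
|p_n(\theta)|_v\le \|q_n\|_v\,C_v^{\,k}\max(1,|\theta|_v)^{-k},
\end{equation}
where the $C_v$ depend only on $D$, and almost all equal $1$.

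Indeed, suppose that $|\theta|_v>R_v$ (or $>2R_v$, if $v$ is archimedean). Then the series $p_n-q_n\sqrt D$ converges at $\theta$ to $p_n(\theta)$. It has order at least $k+1$, and its coefficient of $t^{-j}$ is a sum of $k+1$ terms bounded by $\|q_n\|_vR_v^{\,k+j+d}$. This gives \eqref{E.liou}. For smaller $|\theta|_v$, we estimate directly $p_n$, which is the polynomial part of $q_n\sqrt D$.

Since $p_n,q_n$ are coprime, $p_n(\theta)\ne0$. The product formula now gives $k\,h(\theta)\le h(q_n)+O(k)$.

By Lemma~\ref{L.gap}, $q_n$ is determined up to a scalar by the vanishing of the coefficients of $t^{-1},\ldots,t^{-k}$ in $q_n\sqrt D$. So Cramer's rule gives $h(q_n)\ll k^2$. If $D$ is Pellian, there are only finitely many distinct $a_n$, and the recurrence $q_{n+1}=a_nq_n+q_{n-1}$ gives $h(q_n)\ll k$.
\end{proof}

The Pellian case of the theorem follows by Northcott's theorem. So assume that $\delta$ is not torsion in $J$. Suppose that $q_{n_i}(\theta_i)=0$ for infinitely many distinct $\theta_i$ of bounded degree, with $D(\theta_i)\ne0$. Then $k_i=\deg q_{n_i}$ tends to infinity.

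Let $S\subset H$ be the set where $u\neq0,\infty$. For $\xi\in S$, with conjugate $\xi'$ and $\theta=t(\xi)$, consider the polynomial $(t-\theta)^2D(t)$. Its curve is obtained from $H$ by identifying $\xi$ with $\xi'$. Its generalized Jacobian $G_\xi$ is the extension of $J$ by $\Gm$ whose class in $\widehat J\cong J$ is $\pm((\xi)-(\xi'))$ \cite[Ch.~VII]{Se1}. Let $V\subset G$ be the set $\Theta$ of \S\ref{SS.theta} for this family, and choose $\xi_i$ above $\theta_i$.

The pair $(p_{n_i},q_{n_i}/(t-\theta_i))$ satisfies condition (ii) of Lemma~\ref{L.gap} for $(t-\theta_i)^2D$ and $k=k_i$. So $k_i\delta(\xi_i)\in V$.

On the other hand, $V$ does not contain the coset $k_i\delta(\xi_i)+\Gm$. To see this, note that the line bundles to be tested all pull back to $\O_H((k_i+d)\infty_--(k_i+1)\infty_+)$. By the last assertion of Lemma~\ref{L.gap}, the sections of this bundle are the multiples of $\varphi=p_{n_i}-q_{n_i}u$. The function $\varphi$ descends to the bundle with gluing constant $c\in\Gm$ only if $\varphi(\xi_i)=c\,\varphi(\xi_i')$. But both values equal $p_{n_i}(\theta_i)\neq0$, so only one $c$ is possible.

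Apply Proposition~\ref{P.upper} to the integers $k_i$. The $\xi_i$ are distinct, so $T$ dominates $S$. By (i) and what we have just seen, the generic fibre of $G'$ does not contain $\Gm$. Its identity component is therefore isogenous to its image in $J$, an abelian subvariety $B$, necessarily defined over $\Qb$. The extension splits after pull-back to this component. Hence, for generic $\xi$, the image of $(\xi)-(\xi')$ in $\widehat B$ is torsion, and so it does not depend on $\xi$. But $(\xi)-(\xi')\sim2(\xi)-(\infty_+)-(\infty_-)$, and the differences of these classes generate $J$. So $B=0$, and $G'$ is finite.

The abelian quotient of $Q$ is then isogenous to $J$, and the image of $\delta$ in it is not torsion. Now \eqref{E.case1}, Proposition~\ref{P.small} and Lemma~\ref{L.liouville} give
$$k_i^2\ll h^+(\xi_i)\ll k_i ,$$
a contradiction. \qed

\subsection{\tt Proof of Theorem \ref{T.sharp}}
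We pull back a fixed non-Pellian quartic by a varying polynomial of degree $5$. The multiples of $\delta$ then move essentially on a fixed elliptic curve, while the theta divisor varies freely.

\smallskip
{\tt The quartic}. Let $D_0(x)=x(x+1)(x-\frac14)(x-\frac19)$. The substitution $x=1/(X+4)$ identifies the curve $H_0:u^2=D_0(x)$ with $y^2=X^3-25X$, and $\infty_\pm$ with the points $(-4,\pm6)$, which have infinite order. So the point $\delta_0$ attached to $D_0$ is not torsion.

By Lemma~\ref{L.gap}, $k$ is a gap of $D_0$ only if $(k+1)\delta_0=0$. So there are no gaps, and for each $l\geq0$ there is a convergent $P_l/Q_l$ with $\deg Q_l=l$. The remainder $\varepsilon_l=P_l-Q_l\sqrt{D_0}$ has order $l+1$.

Let $e_1,e_2,e_3$ be three of the roots of $D_0$, and let $W_j=(e_j,0)\in H_0$. Take $\infty_+$ as the origin of $H_0$. The function $\varphi_l=P_l-Q_lu$ has divisor $(l+1)\infty_++(y_l)-(l+2)\infty_-$, where $y_l=(l+2)\delta_0$. So $\varphi_l/\varphi_{l-1}$ is a non-constant function with poles bounded by $\infty_-+y$, where $y=y_{l-1}$. The space of functions with such poles is spanned by $1$ and
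$$\chi_y=x-\frac{u+u(y)}{x-x(y)} .$$
For large $l$ the point $y$ differs from the $W_j$. Then the numbers $\rho_j=P_l(e_j)/P_{l-1}(e_j)$ are defined, and equal $\alpha\chi_y(W_j)+\beta$ for some $\alpha\ne0$ and $\beta$. Put
$$R(y)=\frac{\chi_y(W_3)-\chi_y(W_1)}{\chi_y(W_2)-\chi_y(W_1)},\qquad\hbox{where}\quad \chi_y(W_j)=e_j-\frac{u(y)}{e_j-x(y)} .$$
This is a rational function of $y\in H_0$, defined over $\Q$. It has a pole at $W_3$, so it is not constant. For large $l$ we have $\rho_2\neq\rho_1$ and
\begin{equation}\label{E.lambda}
\frac{\rho_3-\rho_1}{\rho_2-\rho_1}=R((l+1)\delta_0)=:\lambda_l\in\Q .
\end{equation}
The sequence $(\lambda_l)$ takes each value finitely often, and $h(\lambda_l)\ll l^2$.

\smallskip
{\tt The pull-back}. For $\lambda\ne0,1$ put $(t_1,t_2,t_3)=(0,1,\lambda)$ and $r(t)=t(t-1)(t-\lambda)$. Let $\phi$ be the polynomial of degree at most $5$ with $\phi(t_j)=e_j$ and $\phi'(t_j)=0$ for $j=1,2,3$.

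By Riemann's existence theorem, up to affine changes of $t$ only finitely many non-constant polynomials of degree at most $5$ have all their critical values among the roots of $D_0$. Each of them accounts for finitely many $\lambda$. For all other $\lambda$, the polynomial $\phi$ has degree $5$ and four simple critical points, the fourth of which does not lie above a root of $D_0$. Then
$$D_\lambda(t)=D_0(\phi(t))/r(t)^2$$
is a squarefree polynomial of degree $14$. Its coefficients are fixed rational functions of $\lambda$ over $\Q$.

\smallskip
{\tt The gaps}. By Lemma~\ref{L.gap}, $5l+1$ is a gap of $D_\lambda$ if and only if there is a non-zero pair of polynomials $(P,q)$ such that $r$ divides $P$ and
\begin{equation}\label{E.cond}
\deg q\le5l,\qquad \ord\,\varepsilon\ge5l-1,\qquad\hbox{where}\quad\varepsilon=P-q\sqrt{D_0(\phi)} .
\end{equation}
Since $P_lQ_{l-1}-P_{l-1}Q_l$ is a non-zero constant, any pair can be written uniquely as
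$$(P,q)=A\cdot(P_l(\phi),Q_l(\phi))+B\cdot(P_{l-1}(\phi),Q_{l-1}(\phi)),$$
with polynomials $A,B$. Up to constant factors,
$$A=\varepsilon\,Q_{l-1}(\phi)-q\,\varepsilon_{l-1}(\phi),\qquad B=\varepsilon\,Q_l(\phi)-q\,\varepsilon_l(\phi).$$
These formulas show that \eqref{E.cond} is equivalent to $\deg A\le0$ and $\deg B\le1$.

For large $l$, the condition that $r$ divides $P$ reads $A\rho_j+B(t_j)=0$ for $j=1,2,3$. This system has a non-zero solution exactly when $\rho_3-\rho_1=\lambda(\rho_2-\rho_1)$. By \eqref{E.lambda}, for all $l$ beyond a bound independent of $\lambda$,
$$5l+1\ \hbox{ is a gap of }D_\lambda\quad\Longleftrightarrow\quad\lambda=\lambda_l .$$

Take $D=D_{\lambda_l}$ with $l$ large. Then $5l+1$ is a gap, but only finitely many gaps are congruent to $1$ modulo $5$. Let $n_0$ be the anti-period. The set of gaps beyond $\deg q_{n_0}$ is stable under adding some positive integer. Hence $5l+1<\deg q_{n_0}\le7n_0$. Since $1+h(D)\ll l^2$, the theorem follows. \qed

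\begin{small}
\begin{rem}
(i) The curves $u^2=D_\lambda(t)$ have genus $6$ and cover $H_0$, in agreement with Theorem~\ref{T.finite}. We do not know whether bounds (b) and (c) of Theorem~\ref{T.period} are of the right order.

(ii) Taking for $V$ the zero section in Theorem~\ref{T.SML}, we see that the order of $\delta$, when finite, divides $M$. So for Pellian $D$ the degree of the least solution of Pell's equation is bounded in terms of $d$ and $e$.

(iii) By Theorem~\ref{T.period}, for fixed $d$ and $e$ the whole sequence $(\deg a_n)$ of a squarefree $D$ can be read off from its first $O(\sqrt{1+h(D)})$ terms. By Theorem~\ref{T.sharp}, the periodic regime may really begin that late.
\end{rem}
\end{small}

\begin{thebibliography}{99}

\bibitem{AVA} D. Abramovich, A. V\'arilly-Alvarado, {\it Level structures on abelian varieties and Vojta's conjecture}, Compos. Math. 153 (2017).

\bibitem{AV} D. Abramovich, J. F. Voloch, {\it Lang's conjectures, fibered powers, and uniformity}, New York J. Math. 2 (1996).

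\bibitem{BC} E. Bombieri, P. B. Cohen, {\it Siegel's lemma, Pad\'e approximations and Jacobians}, Ann. Scuola Norm. Sup. Pisa 25 (1997).

\bibitem{BG} E. Bombieri, W. Gubler, {\it Heights in Diophantine Geometry}, Cambridge Univ. Press, 2006.

\bibitem{BLR} S. Bosch, W. L\"utkebohmert, M. Raynaud, {\it N\'eron Models}, Springer, 1990.

\bibitem{CS} G. Call, J. H. Silverman, {\it Canonical heights on varieties with morphisms}, Compos. Math. 89 (1993).

\bibitem{CHM} L. Caporaso, J. Harris, B. Mazur, {\it Uniformity of rational points}, J. Amer. Math. Soc. 10 (1997).

\bibitem{FC} G. Faltings, C.-L. Chai, {\it Degeneration of Abelian Varieties}, Springer, 1990.

\bibitem{GGK} Z. Gao, T. Ge, L. K\"uhne, {\it The uniform Mordell--Lang conjecture}, arXiv:2105.15085.

\bibitem{HS} M. Hindry, J. H. Silverman, {\it The canonical height and integral points on elliptic curves}, Invent. Math. 93 (1988).

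\bibitem{Ih} S. Ih, {\it Height uniformity for algebraic points on curves}, Compos. Math. 134 (2002).

\bibitem{JH} W. Jian, K. He, {\it Decidability of the Skolem problem for integer linear recurrence sequences}, arXiv:2612.20482.

\bibitem{Kr} A. Kravatskiy, {\it Decidability of the Skolem problem from Vojta's conjecture}, arXiv:2612.25347.

\bibitem{LY} N. Looper, J. W. Yap, {\it Uniform boundedness of small points on abelian varieties over function fields}, arXiv:2603.23396.

\bibitem{Me} L. Merel, {\it Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996).

\bibitem{Oc} T. Ochiai, {\it On holomorphic curves in algebraic varieties with ample irregularity}, Invent. Math. 43 (1977).

\bibitem{OAI} OpenAI, {\it Vojta's conjecture and strong Bombieri--Lang}, preprint, 11 December 2026.

\bibitem{Pi} G. P. Pirola, {\it Curves on generic Kummer varieties}, Duke Math. J. 59 (1989).

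\bibitem{Se1} J.-P. Serre, {\it Algebraic Groups and Class Fields}, Springer, 1988.

\bibitem{Se2} J.-P. Serre, {\it Quelques propri\'et\'es des groupes alg\'ebriques commutatifs}, Ast\'erisque 69--70 (1979), Appendice II.

\bibitem{Si1} J. H. Silverman, {\it Heights and the specialization map for families of abelian varieties}, J. reine angew. Math. 342 (1983).

\bibitem{Si2} J. H. Silverman, {\it Lower bounds for height functions}, Duke Math. J. 51 (1984).

\bibitem{Vo} P. Vojta, {\it A more general abc conjecture}, Internat. Math. Res. Notices 1998, no.~21.

\bibitem{Z} U. Zannier, {\it Hyperelliptic continued fractions and generalized Jacobians}, Amer. J. Math. 141 (2019); arXiv:1602.00934.

\end{thebibliography}

\end{document}
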